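\documentclass[oneside,11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exas}[theo]{Examples}

\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\dist}{dist}

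\begin{document}\allowdisplaybreaks\frenchspacing

\title{Invariant Measures of Algebraic Polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-to-one algebraic polymorphism of a torus carries many stationary processes besides the one given by Haar measure. We prove that the remote past of every totally ergodic process of this kind is algebraic: it is the largest zero entropy extension of the image of the process in a quotient torus. We also obtain an exact formula for the conditional entropy of the present given the past. For an irreducible polymorphism with connected Markov group this entropy is $\max\{0,h-\chi\}$, where $h$ is the entropy of the process and $\chi$ is the sum of the positive Lyapunov exponents. The case of the curve $3u=2v$ already implies Rudolph's theorem on $\times2$ and $\times3$.

It follows that a polymorphism carried by a toral correspondence, whatever its invariant measure, has trivial remote past if and only if it has no deterministic factor. Further consequences are a measurable rigidity theorem for all exact invariant measures of a single toral endomorphism, and a formula of Kaplan--Yorke type for the dimension of every totally ergodic measure of an irreducible hyperbolic toral automorphism.
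\end{abstract}

\maketitle

\section{Polymorphisms and their remote past}\label{s:past}

\begin{defi}\label{d:poly}
(1) Let $(x_n)_{n\in\Z}$ be a stationary process with values in a standard Borel space $Y$. Its \emph{past} is the sigma-algebra $\sigma(x_n:n\le0)$, and its \emph{remote past} is $\bigcap_k\sigma(x_n:n\le-k)$. The process is \emph{deterministic} if $x_1$ is measurable with respect to the past. Sigma-algebras are always taken modulo null sets.

\smallskip(2) A \emph{polymorphism} of $Y$ is a probability measure $\nu$ on $Y\times Y$ with equal marginals \cite{Ve}. It is the law of $(x_0,x_1)$ for a unique stationary Markov process. A sigma-algebra $\sD$ of Borel subsets of $Y$ is a \emph{deterministic factor} of $\nu$ if $x_1^{-1}\sD\subset x_0^{-1}\sD$. The polymorphism is \emph{prime} if all its deterministic factors are trivial.

\smallskip(3) A \emph{toral correspondence} is a closed subgroup $\PP\subset\TT^m\times\TT^m$ whose two coordinate projections are surjective and have finite kernels \cite{SV}. Its Lie algebra is $\{(v,Qv):v\in\R^m\}$ for some $Q\in\textup{GL}(m,\Q)$, which we call the \emph{matrix} of $\PP$ (the matrix used in \cite{SV} acts on characters instead). An \emph{invariant measure} of $\PP$ is a probability measure on the Markov group
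$$
X_\PP=\{(x_n)\in(\TT^m)^\Z:(x_n,x_{n+1})\in\PP\text{ for all }n\}
$$
which is invariant under the shift $T$.
\end{defi}

A deterministic factor always lies in the remote past. In general the remote past can be nontrivial although the polymorphism is prime. This hidden determinism was found by Rosenblatt \cite{Ro} and is the main subject of \cite{Ve}. Schmidt and Vershik \cite[Theorem 2.4]{SV} showed that it does not occur for the Haar measure of a toral correspondence: there the remote past is trivial unless $\PP$ has a proper invariant subgroup.

Their argument uses the group structure of the conditional measures, which is lost for other invariant measures. We show in Theorem \ref{t:main} that the remote past is nevertheless governed by a subtorus. The present section contains the part of the proof which needs no arithmetic.

Let $T$ be an ergodic automorphism of a standard probability space $(X,\sB,\mu)$. For a function $f$ and a sigma-algebra $\sA$ we put $f_n=f\circ T^n$ and $\sA_n=T^{-n}\sA$. We write $H(\cdot|\cdot)$ for conditional Shannon entropy, and $h(\cdot|\sE)$ for the entropy of a process or a factor relative to an invariant sigma-algebra $\sE$. We omit $\sE$ when it is trivial. The relative Pinsker algebra $\Pin(\sE)$ is the largest factor of entropy zero relative to $\sE$.

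We shall use the following consequence of Fano's inequality. Let $f$ take values in a compact metric space, and let $\xi$ be a finite partition of that space whose boundary is null for the law of $f$. For every $\varepsilon>0$ there is a $\delta>0$ such that
\begin{equation}\label{eq:fano}
H(\xi(f)|g)<\varepsilon\quad\text{whenever $g$ determines $f$ up to an error $\delta$.}
\end{equation}
Some increasing sequence of such partitions generates the Borel sigma-algebra.

\begin{defi}\label{d:process}
Let $Q\in\textup{GL}(m,\R)$. A \emph{$Q$-process} is a bounded measurable map $y\colon X\longrightarrow\R^m$ for which $z=y-Q^{-1}y_1$ takes only finitely many values. We attach the following objects to it.

\smallskip(1) \textit{Partial sums}. Put $Z^{(n)}=(z_0,\dots,z_{n-1})$ and
\begin{equation}\label{eq:a}
a^{(n)}=\sum_{j=0}^{n-1}Q^{-j}z_j=y-Q^{-n}y_n.
\end{equation}
If $L\subset\R^m$ is a $Q$-invariant subspace, then by subadditivity
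\begin{equation}\label{eq:eta}
\eta(L|\sE):=\lim_n\tfrac1nH(a^{(n)}+L|\sE)=\inf_n\tfrac1nH(a^{(n)}+L|\sE).
\end{equation}
Clearly $\eta(L\cap L'|\sE)\le\eta(L|\sE)+\eta(L'|\sE)$.

\smallskip(2) \textit{Coordinates}. Write $\R^m=E^u\oplus E^{cs}$, where the summands belong to the eigenvalues of modulus $>1$ and $\le1$. Fix a $Q$-invariant subspace $S\subset E^u$; the main case is $S=0$. Let $\pi$ be the quotient map onto $V=\R^m/(S\oplus E^{cs})$, and let $\Lambda$ be the map induced on $V$ by $Q^{-1}$. Then $\|\Lambda^n\|\to0$ exponentially. We put $s=\pi y$ and let $c$ be the $E^{cs}$-component of $y$.

Fix Euclidean coordinates on $V$ and the corresponding partition into unit cubes. We write $[v]_n$ for the cube containing $\Lambda^{-n}v$. For a $\Lambda$-invariant subspace $V'\subset V$ put $\chi(V')=-\log|\det(\Lambda|_{V'})|$.

\smallskip(3) \textit{Sigma-algebras}. Put
$$
\sZ=\sigma(z_n:n<0),\quad \sF=\sZ\vee\sigma(c),\quad \sA=\sF\vee\sigma(s),\quad \sT=\bigcap_{k}\sA_{-k},\quad F=H(z|\sA).
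$$
By \eqref{eq:a}, $\sF_n=\sF\vee\sigma(Z^{(n)})$ and $\sA_n=\sA\vee\sigma(Z^{(n)})$ for $n\ge0$. Hence $\sT$ is invariant and $H(Z^{(n)}|\sA)=nF$.
\end{defi}

\begin{lemm}\label{l:upper}
Let $y$ be a $Q$-process.
\begin{enumerate}
\item $H(Z^{(n)}|\sF\vee\sE)=nh(z|\sE)$ for every invariant sigma-algebra $\sE$.
\item $h(z)\le F+\eta(L)+\chi(\pi L)$ for every $Q$-invariant subspace $L$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $f$ be either $c$ or $(c,s)$. Round the coordinates of $c$ to multiples of $n^{-m}$. Let $w$ be the result in the first case, and the result together with $[s]_n$ in the second. For $0\le j<n$ we have $y_j=Q^j(y-a^{(j)})$, and the norm of $Q^j$ on $E^{cs}$ is $O(n^{m-1})$. So $(w,Z^{(j)})$ determines $f_j$ up to an error $O(n^{-1}+\|\Lambda^{n-j}\|)$.

Given $\varepsilon>0$, choose $\xi$ as in \eqref{eq:fano} with $H(z|\sZ\vee\sE\vee\xi(f))<H(z|\sZ\vee\sE\vee\sigma(f))+\varepsilon$. For large $n$, and for all but a bounded number of $j<n$, it follows that
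$$
H(z_j|\sZ_j\vee\sE\vee\sigma(w))\le H(z|\sZ\vee\sE\vee\sigma(f))+2\varepsilon .
$$
Summing over $j$ we get
\begin{equation}\label{eq:sum}
nh(z|\sE)=H(Z^{(n)}|\sZ\vee\sE)\le H(w)+nH(z|\sZ\vee\sE\vee\sigma(f))+o(n).
\end{equation}
If $f=c$ then $H(w)=O(\log n)$, so that $h(z|\sE)\le H(z|\sF\vee\sE)$. The reverse inequality is trivial, and the chain rule gives (1).

For (2) take $f=(c,s)$ and $\sE$ trivial. We have $\Lambda^{-n}s=\Lambda^{-n}\pi a^{(n)}+s_n$, and $\pi a^{(n)}$ is bounded uniformly in $n$. If $a^{(n)}+L$ is known, then $\Lambda^{-n}s$ lies at bounded distance from a known translate of $\Lambda^{-n}B$, where $B$ is a fixed ball in $\pi L$. This ellipsoid has volume $O(e^{n\chi(\pi L)})$, and its semi-axes are bounded below. Hence $H([s]_n)\le H(a^{(n)}+L)+n\chi(\pi L)+O(1)$, and (2) follows from \eqref{eq:sum}.
\end{proof}

The next proposition says that, once $\sT$ is known, $s$ has full dimension along a subspace and dimension zero across it.

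\begin{prop}\label{p:subspace}
For every $Q$-process there is a $\sT$-measurable family $(U_x)_{x\in X}$ of linear subspaces of $V$ with the following properties.
\begin{enumerate}
\item $U_{Tx}=\Lambda^{-1}U_x$ almost everywhere.
\item For every $q>0$ there are finite-valued maps $w^{(n)}\colon X\longrightarrow V$ such that $H(w^{(n)}|\sT)=o(n)$ and $\dist(\pi a^{(n)}(x)-w^{(n)}(x),U_x)\le e^{-qn}$ almost everywhere.
\item If $V'$ is a $\Lambda$-invariant subspace contained in almost every $U_x$, then $h(z|\sT)\ge F+\chi(V')$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: a limit measure}. For $k\ge0$ put $t^{(k)}=\Lambda^{-k}s_{-k}$. Then
\begin{equation}\label{eq:t}
t^{(k+1)}-t^{(k)}=\Lambda^{-k-1}\pi z_{-k-1}\quad\text{is $\sF_{-k}$-measurable.}
\end{equation}
Let $\theta_k^x$ be the conditional law of $t^{(k)}$ given $\sF_{-k}\vee\sT$, and let $\sigma_k^x$ be its translate by $-t^{(k)}(x)$. Since $\sT\subset\sA_{-k}$, the map $x\mapsto\sigma_k^x$ is $\sA_{-k}$-measurable. By stationarity, $\sigma_{k+1}^{Tx}$ is the image of $\sigma_k^x$ under $\Lambda^{-1}$.

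Adjoin an independent standard Gaussian vector $u\in V$ with density $\rho$, and put
$$
\sG^{(k)}=\sF_{-k}\vee\sT\vee\sigma(t^{(k)}-u).
$$
By \eqref{eq:t} these sigma-algebras decrease; let $\sG^{(\infty)}$ be their intersection. By Bayes' rule, the conditional law of $u$ given $\sG^{(k)}$, evaluated at $(x,u)$, is the translate by $u$ of the probability measure
\begin{equation}\label{eq:bayes}
\frac{\rho(u+v)\,d\sigma_k^x(v)}{\int\rho(u+v')\,d\sigma_k^x(v')}.
\end{equation}
The reverse martingale theorem shows that, for almost every $(x,u)$, the measures \eqref{eq:bayes} converge weakly to a probability measure. Fix one value $u_*$ for which this happens for almost every $x$, and divide the limit by $\rho(u_*+\cdot)$. We obtain a nonzero Radon measure $\nu^x$ on $V$ which is a vague limit of positive multiples of $\sigma_k^x$. Any other nonzero vague limit of a sequence of positive multiples of $\sigma_k^x$ is proportional to $\nu^x$. The map $x\mapsto\nu^x$ is $\sA_{-k}$-measurable for every $k$, and is therefore $\sT$-measurable.

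\smallskip\textit{Step 2: translation invariance}. Let $U_x$ be the closed subgroup of all $v\in V$ for which the translate of $\nu^x$ by $v$ is proportional to $\nu^x$. Fix $k$, choose $(x,x')$ from the relatively independent self-joining of $\mu$ over $\sF_{-k}\vee\sT$, and put $v=t^{(k)}(x')-t^{(k)}(x)$. Given $x$, the law of $v$ is $\sigma_k^x$.

For all $l\ge k$ we have, almost surely, $\theta_l^{x'}=\theta_l^x$ and $t^{(l)}(x')-t^{(l)}(x)=v$, the latter by \eqref{eq:t}. Hence $\sigma_l^{x'}$ is the translate of $\sigma_l^x$ by $-v$, and $\nu^{x'}$ is proportional to the translate of $\nu^x$ by $-v$. But $\nu^{x'}=\nu^x$ by $\sT$-measurability. Thus $v\in U_x$, which means that
\begin{equation}\label{eq:support}
\sigma_k^x(U_x)=1\quad\text{for all $k\ge0$ and almost all $x$.}
\end{equation}
It follows that $U_x$ is the support of $\nu^x$. In particular it is $\sT$-measurable and satisfies (1).

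If $U_x$ is disconnected, the distance from $0$ to the union of its other components is positive and finite. Since $U_{T^{-n}x}=\Lambda^nU_x$, this distance tends to zero along the backward orbit of $x$. By Poincar\'e recurrence this happens only on a null set. Hence $U_x$ is a linear subspace, and $\nu^x$ is Lebesgue measure on $U_x$ multiplied by the exponential of an affine function. From \eqref{eq:bayes} we conclude that \emph{the conditional law of $u$ given $\sG^{(\infty)}$ is a translate of the standard Gaussian measure of $U_x$}.

\smallskip\textit{Step 3: proof of} (2). By \eqref{eq:support} with $k=0$, the coset $s(x)+U_x$ is $(\sF\vee\sT)$-measurable. For $i\in\{0,n\}$, project $\Lambda^is_i(x)$ orthogonally to $U_x^\perp$ and round the result to a grid of mesh $e^{-qn}/(2m)$. Call the rounded vector $g^{(i)}(x)$. By (1), $g^{(i)}$ is $(\sF_i\vee\sT)$-measurable.

Choose $N=O(n)$ with $\|\Lambda^N\|\le e^{-qn}$. Then $\sT$ and $Z^{(N)}\circ T^i$ determine $g^{(i)}$ up to a bounded number of possibilities. So $H(g^{(i)}|\sT)$ exceeds the mutual information of $g^{(i)}$ and $Z^{(N)}\circ T^i$ given $\sT$ by at most a constant. By Lemma \ref{l:upper} (1),
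$$
H(g^{(i)}|\sT)\le H(Z^{(N)}|\sT)-H(Z^{(N)}|\sF\vee\sT)+O(1)=o(n).
$$
As $\pi a^{(n)}=s-\Lambda^ns_n$, we may take $w^{(n)}=g^{(0)}-g^{(n)}$.

\smallskip\textit{Step 4: proof of} (3). The implied constants in this step do not depend on $k$, $\ell$ or $n$. A level set of $[\,\cdot\,]_\ell$ meets each coset of $V'$ in a set of volume $O(e^{-\ell\chi(V')})$. Since $V'\subset U_x$, the conclusion of Step 2 gives
$$
\lim_{k}H([u]_\ell|\sG^{(k)})=H([u]_\ell|\sG^{(\infty)})\ge\ell\chi(V')-O(1).
$$
Put $\gamma_n=H([s]_n|\sF\vee\sT)$, so that $H([t^{(k)}]_\ell|\sF_{-k}\vee\sT)=\gamma_{k+\ell}$. Given $t^{(k)}-u$, each of $[u]_\ell$ and $[t^{(k)}]_\ell$ determines the other up to boundedly many possibilities. In particular $H([t^{(k)}]_0|\sG^{(k)})\le H([u]_0)+O(1)=O(1)$. Also, $[t^{(k)}]_\ell$ determines $[t^{(k)}]_0$ up to boundedly many possibilities. Therefore
\begin{align*}
H([u]_\ell|\sG^{(k)})&\le H([t^{(k)}]_\ell|\sG^{(k)})+O(1)\\
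&\le H\bigl([t^{(k)}]_\ell\,\big|\,\sF_{-k}\vee\sT\vee\sigma([t^{(k)}]_0)\bigr)+O(1)\le\gamma_{k+\ell}-\gamma_k+O(1).
\end{align*}
It follows that $\liminf_n\gamma_n/n\ge\chi(V')-O(1/\ell)$ for every $\ell$, and so $\liminf_n\gamma_n/n\ge\chi(V')$. Finally, $Z^{(n)}$ determines $[s]_n$ up to boundedly many possibilities, and $\sF\vee\sT\vee\sigma([s]_n)\subset\sA$. Hence
$$
nh(z|\sT)=H(Z^{(n)}|\sF\vee\sT)\ge\gamma_n+H(Z^{(n)}|\sA)-O(1)=\gamma_n+nF-O(1).\qedhere
$$
\end{proof}

\begin{rema}\label{r:sources}
Lemma \ref{l:upper} is an inequality of the kind due to Ruelle and Ledrappier--Young \cite{LY}. Step 1 magnifies a measure around a typical point, as in Furstenberg \cite{Fu}. Step 2 uses the principle that a leafwise measure which is constant along its leaf must be translation invariant. This comes from the work of Katok and Spatzier \cite{KS}, who obtain the constancy from a second, commuting map. Here it comes from conditioning on the remote past.
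\end{rema}

\section{Invariant measures of toral polymorphisms}\label{s:toral}

Let $\PP$ be a toral correspondence with matrix $Q$, and let $\mu$ be an ergodic invariant measure of $\PP$. Fix a translate of the cube $[0,1)^m$, and let $y(x)$ be the lift of $x_0$ to this cube. The map $(v,v')\mapsto v-Q^{-1}v'$ sends the preimage of $\PP$ in $\R^{2m}$ onto a lattice contained in $\Q^m$. Hence $y$ is a $Q$-process on $X=X_\PP$, and $z$ has rational values.

We keep the notation of Definition \ref{d:process}. \emph{If $S=0$, then $\sA$ is the past of $(x_n)$, $\sT$ is its remote past, and}
\begin{equation}\label{eq:S0}
F=H(x_1|x_0,x_{-1},\dots),\qquad \chi(\pi L)=\sum_{\lambda}\log^+|\lambda|,
\end{equation}
where $\lambda$ runs through the eigenvalues of $Q|_L$, counted with multiplicity.

Let $\mathcal L(Q)$ be the set of $Q$-invariant subspaces of $\R^m$ which are spanned by rational vectors. For $L\in\mathcal L(Q)$ let $G_L\subset\TT^m$ be the subtorus with Lie algebra $L$.

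The dual group of $X_\PP$ is a finitely generated $\Z[t^{\pm1}]$-module, so its torsion subgroup is annihilated by some integer $d\ge1$. Equivalently, $dX_\PP$ is connected. We fix such a $d$, with $d=1$ if $X_\PP$ is connected, and define the \emph{algebraic factors}
$$
\sB_L=\sigma(dx_n+G_L:n\in\Z),\qquad L\in\mathcal L(Q).
$$

\begin{lemm}\label{l:entropy}
For every invariant sigma-algebra $\sE$ and every $L\in\mathcal L(Q)$,
$$
h(z|\sE)=h(\sB|\sE)\quad\text{and}\quad\eta(L|\sE)=h(\sB_L|\sE).
$$
\end{lemm}

\begin{proof}
We begin with a covering estimate. If $v$ and $Q^nv$ lie in a fixed bounded set, then $\max_{0\le j\le n}|Q^jv|=O(n^m)$, as one sees by treating $E^{cs}$ and $E^u$ separately. This maximum is a norm in $v$. For each $\delta>0$ the sequences $(Q^jv)_{0\le j\le n}$ in question are therefore covered by polynomially many sets of diameter $\delta$ in the uniform metric.

If $Z^{(n)}(x)=Z^{(n)}(x')$, then $(y_j(x)-y_j(x'))_{0\le j\le n}$ is such a sequence. So $Z^{(n)}$ and a further variable of entropy $O(\log n)$ determine $x_0,\dots,x_n$ up to an error $\delta$. By \eqref{eq:fano} we get $h(\sB|\sE)\le h(z|\sE)$, and the reverse inequality is trivial.

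For the second formula we pass to $\R^m/L$, indicate images by bars, and let $\Gamma$ be the image of $\Z^m$. Let $y'$ be the lift of $dx_0+G_L$ to a bounded fundamental domain of $\Gamma$. Then $d\bar y-y'$ takes finitely many values, so $z'=y'-Q^{-1}y'_1$ is finite-valued and $\sB_L$-measurable. By \eqref{eq:a}, $(z'_0,\dots,z'_{n-1})$ determines $\bar a^{(n)}$ up to boundedly many possibilities. Hence $\eta(L|\sE)\le h(\sB_L|\sE)$.

Conversely, suppose that $\bar a^{(n)}(x)=\bar a^{(n)}(x')$. Put $v_j=\bar y_j(x)-\bar y_j(x')$ and $r_j=v_j-Q^jv_0$. Then $r_0=r_n=0$, and $r_j-Q^{-1}r_{j+1}$ lies in a fixed lattice $\Gamma'\subset\Q\Gamma$. Thus
$$
r_j\in\Bigl(\sum_{i\ge1}Q^i\Gamma'\Bigr)\cap\Bigl(\sum_{i\ge0}Q^{-i}\Gamma'\Bigr),\qquad0\le j\le n.
$$
For a prime $p$, split $\Gamma\otimes\Q_p$ according to whether the eigenvalues of $Q$ have $p$-adic modulus $\le1$ or $>1$. The first sum has bounded projection to the first summand, and the second sum has bounded projection to the second. For all but finitely many $p$ both sums lie in $\Gamma\otimes\Z_p$. So the intersection is contained in $l^{-1}\Gamma$ for some integer $l\ge1$, and
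$$
ld(x_j-x'_j)+G_L=ldQ^jv_0\ \ (\textup{mod}\ \Gamma),\qquad 0\le j\le n.
$$
Both $v_0$ and $Q^nv_0=v_n$ are bounded. As before, the process $(ldx_j+G_L)$ has entropy at most $\eta(L|\sE)$ relative to $\sE$.

The group $\{(dx_j+G_L)_{j\in\Z}:x\in X_\PP\}$ is compact, connected and finite-dimensional. Multiplication by $l$ is finite-to-one on such a group, and so preserves relative entropy. Hence $h(\sB_L|\sE)\le\eta(L|\sE)$.
\end{proof}

\begin{defi}\label{d:nondeg}
An ergodic invariant measure $\mu$ of $\PP$ is \emph{nondegenerate} if it is ergodic under every positive power of $T$, or if no quotient of two distinct eigenvalues of $Q$ is a root of unity.
\end{defi}

\begin{prop}\label{p:rational}
Let $\mu$ be nondegenerate, and let $(U_x)$ be as in Proposition \ref{p:subspace}. There exists an $L\in\mathcal L(Q)$ such that $\eta(L|\sT)=0$ and $\pi L\subset U_x$ for almost every $x$.
\end{prop}

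\begin{proof}
We first find a $\Lambda$-invariant subspace $U'\subset V$, contained in almost every $U_x$, and constants $C,\alpha>0$ such that
\begin{equation}\label{eq:sublevel}
\mu\{x:\dist(v,U_x)<\delta\dist(v,U')\}\le C\delta^\alpha\quad\text{for all $v\in V$ and $\delta>0$.}
\end{equation}

Write $\Lambda=RD$ with commuting factors, where $R$ is semisimple with eigenvalues of modulus one and $D$ has positive eigenvalues. Let $K$ be the closed group generated by $R$. It is compact, and its identity component $K^\circ$ is a torus of finite index $p$.

For every subspace $U$ the sequence $D^nU$ converges to a $D$-invariant subspace, because the exterior powers of $D$ have positive eigenvalues. Thus $U_{T^{-n}x}=R^nD^nU_x$ approaches the closed set of $D$-invariant subspaces. Its distribution does not depend on $n$, so $U_x$ is $D$-invariant almost surely. The distribution of $U_x$ is therefore $K$-invariant, and by ergodicity it is carried by a single $K$-orbit.

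The subspace $U'_x=\bigcap_{g\in K^\circ}gU_x$ is $\Lambda^p$-invariant, and $U'_{Tx}=\Lambda^{-1}U'_x$. If $T^p$ is ergodic, then $U'_x$ is constant. In the other case of Definition \ref{d:nondeg}, $\Lambda$ is a polynomial in $\Lambda^p$, so $U'_{Tx}=U'_x$ and $U'_x$ is again constant. Its value $U'$ is $\Lambda$-invariant.

For $U$ in the above $K$-orbit, $g\mapsto\dist(g^{-1}v,U)^2$ is a trigonometric polynomial on $K^\circ$ with frequencies in a fixed finite set. Its maximum is the square of a seminorm in $v$ with kernel $U'$, and so is comparable to $\dist(v,U')^2$, uniformly in $U$. By the Remez inequality, a nonzero trigonometric polynomial $f$ with frequencies in a fixed finite set satisfies $|f|<\delta\max|f|$ on a set of Haar measure $O(\delta^{\beta})$, where $\beta>0$ and the implied constant depend only on that finite set. Averaging over $U$ proves \eqref{eq:sublevel}.

Now put $W=\pi^{-1}(U')$, a $Q$-invariant subspace of $\R^m$. Let $\Delta_n$ be the set of differences of two values of $a^{(n)}$. There is an integer $b\ge2$ such that, for all $n\ge1$, the set $\Delta_n$ has at most $b^n$ elements, these have length at most $b^n$, and $b^n\Delta_n\subset\Z^m$. Fix $r>2m\log b$ and put
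$$
L_n=\operatorname{span}\{Q^iv:0\le i<m,\ v\in\Delta_n,\ \dist(v,W)\le e^{-rn}\}\in\mathcal L(Q).
$$
This space has a basis of integer vectors of length $O(b^{2n})$ at distance $O(b^ne^{-rn})$ from $W$. By Cramer's rule, the coefficients of a unit vector of $L_n$ in this basis are $O(b^{2(m-1)n})$. Hence
\begin{equation}\label{eq:close}
\sup\{\dist(v,W):v\in L_n,\ |v|\le1\}=O(b^{2mn}e^{-rn})\longrightarrow0.
\end{equation}

Choose $q$ with $\alpha(q-r)>\log b$. Summing \eqref{eq:sublevel} over $\Delta_n$, we find a $\sT$-measurable set of measure $1-o(1)$ on which every $v\in\Delta_n$ with $\dist(\pi v,U_x)\le2e^{-qn}$ belongs to $L_n$. On this set, $U_x$ and the variable $w^{(n)}$ of Proposition \ref{p:subspace} (2) determine $a^{(n)}+L_n$. As $a^{(n)}$ has at most $b^n$ values, it follows that $H(a^{(n)}+L_n|\sT)=o(n)$. By \eqref{eq:eta}, $\eta(L_n|\sT)\to0$.

The subspaces $\bigcap_{n\ge k}L_n$ increase with $k$, so they are eventually equal to some $L\in\mathcal L(Q)$. For every large $k$, $L$ is the intersection of at most $m$ of the spaces $L_n$ with $n\ge k$. Therefore $\eta(L|\sT)=0$. By \eqref{eq:close} we have $L\subset W$, and so $\pi L\subset U'$.
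\end{proof}

\begin{theo}\label{t:main}
Let $\PP$ be a toral correspondence with matrix $Q$, let $\mu$ be a nondegenerate ergodic invariant measure of $\PP$, and let $S\subset E^u$ be a $Q$-invariant subspace. Then
\begin{equation}\label{eq:main}
F=\max_{L\in\mathcal L(Q)}\bigl(h(\mu)-h(\sB_L)-\chi(\pi L)\bigr),
\end{equation}
and the maximum is attained at a subspace $L$ for which
\begin{equation}\label{eq:tail}
\sT=\Pin(\sB_L).
\end{equation}
In particular \textup{(}take $S=0$\textup{)}, the remote past of $\mu$ is the largest zero entropy extension of an algebraic factor.
\end{theo}

\begin{proof}
By Lemmas \ref{l:upper} (2) and \ref{l:entropy}, $h(\mu)$ is finite and
$$
h(\mu)\le F+h(\sB_L)+\chi(\pi L)\quad\text{for every }L\in\mathcal L(Q).
$$
Take $L$ from Proposition \ref{p:rational}. Then $h(\sB_L|\sT)=0$, so that $h(\sT)=h(\sT\vee\sB_L)$. By Proposition \ref{p:subspace} (3),
$$
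h(\mu)=h(\sT)+h(z|\sT)\ge h(\sT\vee\sB_L)+F+\chi(\pi L)\ge h(\sB_L)+F+\chi(\pi L)\ge h(\mu).
$$
Thus equality holds throughout. This proves \eqref{eq:main}, and shows that $h(\sT|\sB_L)=0$. Hence $\Pin(\sT)=\Pin(\sB_L)$.

It remains to see that $\Pin(\sT)=\sT$. This is the argument of Rokhlin and Sinai \cite{RS}. The sigma-algebras $\sA_n$ increase to $\sB$, because the process $z$ determines the $E^u$-component of $y$. Let $\xi$ and $\zeta$ be finite partitions such that $h(\xi|\sT)=0$ and $\zeta$ is $\sA_n$-measurable. For every $k\ge1$,
$$
H(\zeta|\sA_{n-k})\le h_{T^k}(\zeta|\sT)\le h_{T^k}(\xi|\sT)+H(\zeta|\xi\vee\sT)=H(\zeta|\xi\vee\sT).
$$
Letting $k\to\infty$ we get $H(\zeta|\sT)\le H(\zeta|\xi\vee\sT)$. Now let $\zeta$ approximate $\xi$. It follows that $H(\xi|\sT)=0$.
\end{proof}

\begin{coro}\label{c:irreducible}
Suppose that $X_\PP$ is connected and that the characteristic polynomial of $Q$ is irreducible over $\Q$. Put $\chi=\sum\log^+|\lambda|$, summed over the eigenvalues of $Q$. Every nondegenerate ergodic invariant measure $\mu$ of $\PP$ satisfies
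$$
H(x_1|x_0,x_{-1},\dots)=\max\{0,h(\mu)-\chi\}.
$$
If $h(\mu)\le\chi$, the process is deterministic. If $h(\mu)>\chi$, its remote past is the Pinsker algebra.
\end{coro}

\begin{proof}
Here $\mathcal L(Q)=\{0,\R^m\}$, and the corresponding factors are $\sB$ and the trivial one. The two terms in \eqref{eq:main} are $0$ and $h(\mu)-\chi$. If the second is positive, then $L=\R^m$ in \eqref{eq:tail}.
\end{proof}

We can now exclude hidden determinism for every polymorphism carried by $\PP$.

\begin{theo}\label{t:prime}
Let $\PP$ be a toral correspondence, and let $\nu$ be any probability measure on $\PP$ with equal marginals. The polymorphism $\nu$ is prime if and only if the remote past of its Markov process is trivial.
\end{theo}

\begin{proof}
If $\sD$ is a deterministic factor, then $x_0^{-1}\sD\subset x_{-k}^{-1}\sD$ for all $k\ge0$. So $x_0^{-1}\sD$ lies in the remote past $\sT$. This proves one implication.

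Suppose that $\nu$ is prime, and put $\sT^+=\sT\cap\sigma(x_n:n\ge0)$. Past and future are conditionally independent given $x_0$, so $\sT^+\subset\sigma(x_0)$. Moreover $T^{-1}\sT^+\subset\sT^+$. Thus $\sT^+$ comes from a deterministic factor, and is trivial.

By \cite{RS} the Pinsker algebra of a stationary process lies in its remote past and in its remote future, hence in $\sT^+$. It is therefore trivial, and the Markov measure is totally ergodic. Theorem \ref{t:main} gives $\sT=\Pin(\sB_L)$ for some $L$. The function $dx_0+G_L$ is then $\sT^+$-measurable, hence constant. So $\sB_L$ is trivial and $\sT$ is the Pinsker algebra, which is trivial.
\end{proof}

\begin{rems}\label{r:earlier}
(1) The number $h(\mu)-F$ is a weighted dimension of the law of $s=\sum_{j\ge0}\Lambda^j\pi z_j$, a self-affine series with overlaps. When $\dim V=1$, formula \eqref{eq:main} is close to known results. Hochman \cite{Ho} computed the dimension of self-similar measures under an exponential separation condition. This condition was weakened to the absence of exact overlaps, for algebraic contractions, by Rapaport \cite{Ra1}, and was removed in \cite{OA}. These papers concern independent digits. Jordan and Rapaport \cite{JR} treated ergodic digits on the line under exponential separation, using a theorem of Shmerkin \cite{Sh}. For diagonal contractions in higher dimension, with independent digits and separation hypotheses, see \cite{Ra2}.

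Theorem \ref{t:main} allows ergodic digits, rotations, multiple eigenvalues and Jordan blocks, in any dimension and with no separation hypothesis. The description \eqref{eq:tail} of the remote past appears to be new even when $\dim V=1$. The device of comparing $a^{(n)}$ with its approximation at scale $e^{-qn}$ is taken from \cite{Ho}, but no inverse theorem for convolutions is used.

\smallskip(2) For a smooth endomorphism, $F$ is known as the folding entropy (cf. Corollary \ref{c:endo}). The lower bound for $F$ given by $L=\R^m$ is then the inequality of Liu \cite{Li}. Equality in it was known for measures with absolutely continuous stable conditional measures; see \cite{LW} and the references there. Corollary \ref{c:irreducible} shows that, in the irreducible case, equality holds for every nondegenerate ergodic measure with $F>0$.
\end{rems}

\section{Rigidity, dimension and examples}\label{s:examples}

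An invariant measure of $\PP$ and a process which is a function of its past together form an invariant measure of a product correspondence. Applying Theorem \ref{t:main} to this product gives the following result.

\begin{theo}\label{t:rigid}
Let $\PP$ and $\PP'$ be correspondences of $\TT^m$ and $\TT^{m'}$ with matrices $Q$ and $Q'$. Assume that every irreducible factor over $\Q$ of the characteristic polynomial of $Q'$ has a root of modulus $>1$. Let $\mu$ be any invariant measure of $\PP$ with trivial remote past, and let $\phi\colon X_\PP\longrightarrow\TT^{m'}$ be a measurable function of the past with $(\phi,\phi\circ T)\in\PP'$ almost everywhere.

Then there are an integer $l\ge1$ and a continuous homomorphism $\Theta\colon\TT^m\longrightarrow\TT^{m'}$ such that $l\phi(x)-\Theta(x_0)$ is constant $\mu$-almost everywhere.
\end{theo}

\begin{proof}
The law $\mu''$ of the process $(x_n,\phi(T^nx))$ is an invariant measure of $\PP\times\PP'$. This process has the same past as $(x_n)$. So $\mu''$ has the same entropy and the same value of $F$ as $\mu$, and its remote past is trivial. In particular both measures are totally ergodic. We use $S=0$ and a common integer $d$ for $\PP$ and $\PP\times\PP'$, and write $\chi(L)$ for the sum in \eqref{eq:S0}.

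Theorem \ref{t:main} gives an $L''\in\mathcal L(Q\oplus Q')$ such that $d(x_0,\phi(x))+G_{L''}$ is constant and $F=h(\mu)-\chi(L'')$. Let $L_1$ be the projection of $L''$ to $\R^m$, and put $L_2=L''\cap(0\oplus\R^{m'})$. Then $\sB_{L_1}$ is trivial, so \eqref{eq:main} for $\mu$ yields $F\ge h(\mu)-\chi(L_1)$. Hence
$$
\chi(L_1)\ge\chi(L'')=\chi(L_1)+\chi(L_2).
$$
Thus $\chi(L_2)=0$, and the assumption on $Q'$ forces $L_2=0$.

It follows that $L''$ is the graph of a rational linear map $M\colon L_1\longrightarrow\R^{m'}$ with $MQ=Q'M$ on $L_1$. Extend $M$ to a rational matrix, and choose $k\ge1$ such that $kM$ is integral. The homomorphism $(v,v')\mapsto kv'-kMv$ vanishes on $G_{L''}$. We may therefore take $l=kd$ and $\Theta=kdM$.
\end{proof}

Let $A$ be a surjective endomorphism of $\TT^m$ with an invariant probability measure $\mu$, and let $\mathscr C$ be the Borel sigma-algebra of $\TT^m$. The \emph{folding entropy} of $\mu$ is $H_\mu(\mathscr C|A^{-1}\mathscr C)$, and $\mu$ is \emph{exact} if $\bigcap_nA^{-n}\mathscr C$ is trivial. Nondegeneracy is defined as before, with $A$ in place of $T$ and $Q$.

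\begin{coro}\label{c:endo}
Let $A$ be a surjective endomorphism of $\TT^m$, and let $\mu$ be an $A$-invariant probability measure.
\begin{enumerate}
\item Suppose that $A$ has irreducible characteristic polynomial and that $\mu$ is ergodic and nondegenerate. Then the folding entropy of $\mu$ is
$$
\max\bigl\{0,\ \log|\det A|-(h_{\textup{top}}(A)-h_\mu(A))\bigr\}.
$$
Either $A$ is invertible modulo $\mu$-null sets, or $\bigcap_nA^{-n}\mathscr C$ is the Pinsker algebra.
\item Suppose that $\mu$ is exact. Let $B$ be a surjective endomorphism of $\TT^{m'}$ such that every irreducible factor of its characteristic polynomial has a root of modulus $<1$. If $\phi\colon\TT^m\longrightarrow\TT^{m'}$ is measurable and $\phi\circ A=B\circ\phi$ almost everywhere, then a positive integer multiple of $\phi$ agrees $\mu$-almost everywhere with an affine map. If moreover both characteristic polynomials are irreducible and $\phi$ is not almost everywhere constant, then $A$ and $B$ are conjugate over $\Q$.
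\end{enumerate}
\end{coro}

\begin{proof}
Take $\PP=\{(Av,v):v\in\TT^m\}$, with matrix $A^{-1}$. The group $X_\PP$ is an inverse limit of tori and is connected. The measure $\mu$ lifts uniquely to an invariant measure of $\PP$. The past is $\sigma(x_0)$, the remote past corresponds to $\bigcap_nA^{-n}\mathscr C$, and $F$ is the folding entropy. Since $\sum\log^+|\lambda^{-1}|=h_{\textup{top}}(A)-\log|\det A|$, assertion (1) is Corollary \ref{c:irreducible}.

The first part of (2) is Theorem \ref{t:rigid}. In the proof of that theorem we now have $d=1$, so $M\ne0$ unless $\phi$ is constant. Irreducibility then gives $L_1=\R^m$ and makes $M$ invertible.
\end{proof}

The subspaces $S\ne0$ give information about automorphisms. We recall the facts needed from \cite{LY} and \cite{BPS}.

Let $A\in\textup{GL}(m,\Z)$, let $\mu$ be an ergodic $A$-invariant measure, and let $S\subset E^u$ be invariant. The \emph{entropy along $S$} is $h_\mu(A,S)=H_\mu(A^{-1}\xi|\xi)$. Here $\xi$ is any measurable partition which is refined by $A^{-1}\xi$ and whose atom at almost every $x$ is a bounded neighbourhood of $x$ in the leaf $x+S$.

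Let $\lambda_1>\dots>\lambda_r>0$ be the distinct positive Lyapunov exponents. Let $S_i$ be the sum of the subspaces belonging to the first $i$ of them, with $S_0=0$. The unstable conditional measures of $\mu$ have dimension
\begin{equation}\label{eq:LY}
\sum_{i=1}^r\frac{h_\mu(A,S_i)-h_\mu(A,S_{i-1})}{\lambda_i}.
\end{equation}
If $A$ is hyperbolic, then $\mu$ is exact dimensional, and $\dim\mu$ is the sum of the stable and the unstable dimension.

List the positive exponents with multiplicity in increasing order, as $\kappa_1\le\dots\le\kappa_u$. Let $\delta_A$ be the piecewise linear function on $[0,h_{\textup{top}}(A)]$ with vertices $(\kappa_1+\dots+\kappa_j,\,j)$, $0\le j\le u$.

\begin{theo}\label{t:dimension}
Let $A\in\textup{GL}(m,\Z)$ have irreducible characteristic polynomial, and let $\mu$ be a nondegenerate ergodic $A$-invariant measure of entropy $h$.
\begin{enumerate}
\item For every $A$-invariant subspace $S\subset E^u$,
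$$
h_\mu(A,S)=\max\bigl\{0,\ \log|\det(A|_S)|-(h_{\textup{top}}(A)-h)\bigr\}.
$$
If this number is positive, every Borel set which is a union of leaves $x+S$ belongs to the Pinsker algebra.
\item If $A$ is hyperbolic, then $\dim\mu=\delta_A(h)+\delta_{A^{-1}}(h)$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\PP$ be the graph of $A$, and identify $X_\PP$ with $\TT^m$. By Fubini's theorem we can choose the cube defining $y$ so that the $\mu$-measures of the $n^{-2}$-neighbourhoods of its boundary are summable. The atom of $\sA$ at $x$ consists of the points $x+v$ with $v\in S$ and
$$
y_{-n}(x+v)=y_{-n}(x)+A^{-n}v\quad\text{for all }n\ge0.
$$
These vectors $v$ form a bounded set. By the Borel--Cantelli lemma this set is a neighbourhood of $0$ in $S$ for almost every $x$. Hence $F=H(\sA_1|\sA)=h_\mu(A,S)$. Also, every Borel union of leaves belongs to each $\sA_{-k}$, and so to $\sT$.

Now (1) follows from Theorem \ref{t:main}, because $\mathcal L(A)=\{0,\R^m\}$ and $\chi(V)=h_{\textup{top}}(A)-\log|\det(A|_S)|$. Substituting (1) in \eqref{eq:LY} shows that the unstable dimension is $\delta_A(h)$. The same argument for $A^{-1}$ proves (2).
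\end{proof}

\begin{exas}\label{e:examples}
(1) Let $\PP=\{(u,v)\in\TT^2:3u=2v\}=\{(2w,3w):w\in\TT\}$. Then $X_\PP$ is dual to $\Z[1/6]$ and is connected. Corollary \ref{c:irreducible}, applied to $\PP$ and to its time reversal, shows that every ergodic invariant measure satisfies
\begin{equation}\label{eq:32}
F=\max\{0,h-\log\tfrac32\},\qquad h=H(x_0|x_1,x_2,\dots)\le\log3.
\end{equation}
In particular $F\le h\log2/\log3$, with equality only for $h=0$ and $h=\log3$. In the latter case the backward transitions are uniform, and the measure is Haar measure.

This contains Rudolph's theorem \cite{Ru}. Let $w\in\TT$ have a law $\tau$ which is invariant under $\times2$ and $\times3$. The entropies of these two maps are $\delta\log2$ and $\delta\log3$, where $\delta$ is the entropy dimension of $\tau$. The law of $(2w,3w)$ is a polymorphism carried by $\PP$, and its Markov process has $F=H(w|2w)=\delta\log2$ and $h=H(w|3w)=\delta\log3$. Both $F$ and $h$ are averages over the ergodic components. By \eqref{eq:32}, almost every component has entropy zero or is Haar measure. Hence $\tau$ dominates $\delta$ times Lebesgue measure.

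\medskip(2) Let $A=\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $2\pm\sqrt2$, and put $\chi=-\log(2-\sqrt2)$. For every ergodic measure of entropy at most $\chi$, the two-to-one map $A$ is almost everywhere invertible. Every ergodic measure of entropy greater than $\chi$ whose natural extension is a $K$-automorphism is exact. By Corollary \ref{c:endo} (2), a measure-theoretic isomorphism between two systems of the second kind becomes affine after multiplication by an integer.

\medskip(3) Nondegeneracy cannot be omitted. With $A$ as in (2), the endomorphism $(v,v')\mapsto(v',Av)$ of $\TT^4$ has the irreducible characteristic polynomial $t^4-4t^2+2$. The average of the Haar measures of $\TT^2\times\{0\}$ and $\{0\}\times\TT^2$ is ergodic, with entropy $h=\frac12\log(2+\sqrt2)$ and folding entropy $\frac12\log2=h-\frac12\chi$. The formula in Corollary \ref{c:endo} (1) would give $h-\chi$.
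\end{exas}

\begin{rems}\label{r:final}
(1) The closest predecessor of Theorem \ref{t:dimension} (1) is the entropy inequality on which Einsiedler and Lindenstrauss \cite{EL} base their measure rigidity theorem for irreducible $\Z^d$-actions. In the present notation it reads
$$
h_\mu(A,S)\le\frac{h}{h_{\textup{top}}(A)}\,\log|\det(A|_S)|.
$$
Theorem \ref{t:dimension} gives the exact value. For reducible hyperbolic $A$, the dimension of every nondegenerate ergodic measure is obtained in the same way from \eqref{eq:main} and \eqref{eq:LY}.

\smallskip(2) Measurable conjugacies are known to be affine for irreducible toral actions of higher rank with Haar measure \cite{KKS}. This fails completely for one ergodic automorphism, which is a Bernoulli shift \cite{Ka}. Theorem \ref{t:rigid} needs only one map and allows singular measures. The rigidity comes from the requirement that $\phi$ depend on the past alone.

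\smallskip(3) Proposition \ref{p:subspace} gives full dimension along $U_x$, and we do not claim absolute continuity. The method says nothing about measures of entropy zero, for which \eqref{eq:main} and \eqref{eq:tail} are trivially true.
\end{rems}

\end{document}
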